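\documentclass[12pt]{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\integers}{{\bf Z}}
\newcommand{\ratls}{{\bf Q}}
\newcommand{\reals}{{\bf R}}
\newcommand{\hyp}{{\bf H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title[Small gaps and crossing lengths]
{On small gaps and crossings in the length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C22; Secondary 20H10, 37C20, 37D40}

\begin{abstract}
We give a short proof of the theorem of Dolgopyat and Jakobson that the
length spectrum of a topologically generic negatively curved metric has
arbitrarily small gaps (Theorem \ref{ThMain}). It uses a bump function, the
intermediate value theorem and an elementary lemma on the words $a^nb$. The
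geodesics obtained are primitive and the gaps are nonzero. The same argument
applies to hyperbolic surfaces (Theorem \ref{ThSurf}) and to analytic metrics
(Theorem \ref{ThAn}). In Section \ref{ScAlg} we also shorten the proof of the
exponential lower bound for hyperbolic manifolds with algebraic generators.
\end{abstract}

\maketitle

\section{Introduction: length gaps under deformation of the metric}

A closed negatively curved manifold has exponentially many closed geodesics
below a given length, so their lengths must crowd together. One would like to
know how close two unequal lengths can be. The length spectrum is called
{\em exponentially separated} if for some $c,\beta>0$ any two of its elements
$l_1<l_2$ satisfy
\begin{equation}\label{EqSep}
l_2-l_1>c\,e^{-\beta l_2}.
\end{equation}

Dolgopyat and Jakobson \cite{DJ} established \eqref{EqSep} for hyperbolic
manifolds with algebraic generators. They also showed that for a topologically
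generic negatively curved metric, \eqref{EqSep} fails with any prescribed
function on the right hand side \cite[Theorem 4.1]{DJ}. On the other hand,
exponentially separated metrics are dense by a result of Schenck \cite{Sch},
and prevalent in sufficiently high finite regularity by a result of Drach and
Kaloshin \cite{DK}. See \cite{DDRO} for an application of such separation to
spectral rigidity.

The subject of this note is \cite[Theorem 4.1]{DJ}. Its original proof finds
two long geodesics of almost the same length, one avoiding a fixed ball and
the other spending a definite fraction of its time there. This requires the
equidistribution of closed geodesics for the Bowen--Margulis measure, a nested
construction of unstable curves, and the Anosov closing lemma. The proof in
Section \ref{ScMain} needs none of these.

The idea is to work with two {\em fixed} classes $a$ and $b$. A bump function
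changes the ratio of their lengths, so during the deformation this ratio
crosses a rational number $q/p$. Then $a^{pn}$ and $b^{qn}$ exchange their
order in the length spectrum, for every $n$. For large $n$ so do the
primitive classes $a^{pn}b$ and $b^{qn}a$. Near the moment of the exchange,
their lengths differ by as little as we please.

This crossing argument is adapted from McShane and Parlier
\cite[Sections 3 and 5]{MP}. They used high powers of Dehn twists to show that
every nonconstant path in Teichm\"uller space contains a surface with two
simple closed geodesics of equal length; see also \cite{DV}. We replace Dehn
twists by the words $a^nb$, which are available in every dimension. Lemma
\ref{LmWind} on these words is proved by standard ping-pong and pigeonhole
arguments, and we claim no novelty for it (compare
\cite[Proposition D]{Br}). Localized perturbations of the metric were used for
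related purposes in \cite{DJ,LM,Sch}.

The crossing argument does not depend on how the ratio is made to vary. In
Section \ref{ScOther} it therefore also gives \cite[Theorem 3.1]{DJ} on
hyperbolic surfaces, as well as the analytic case, which is problem (2) in
\cite[Section 6]{DJ}. Section \ref{ScAlg} is independent of the rest and
treats the algebraic lower bound \cite[Theorem 2.6]{DJ}. We do not revisit the
results of \cite{DJ} on surfaces with no curvature assumption or on almost
every hyperbolic surface.

\section{Small gaps for negatively curved metrics}\label{ScMain}

\subsection{Statement and notation}
Let $M$ be a closed connected manifold of dimension at least two. For
$3\leq r\leq\infty$, let $\cN^r$ be the space of negatively curved $C^r$
metrics on $M$, with the $C^r$ topology. It is an open subset of a complete
metric space, so Baire's theorem applies to it. Fix a nonincreasing function
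$F:(0,\infty)\to(0,\infty)$.

\begin{theorem}\label{ThMain}
Every metric $g$ in a dense $G_\delta$ subset of $\cN^r$ has primitive closed
geodesics $\gamma_{1,j},\gamma_{2,j}$, $j\geq1$, whose lengths tend to
infinity and satisfy
\begin{equation}\label{EqGap}
0<|L_g(\gamma_{1,j})-L_g(\gamma_{2,j})|
<\min\{F(L_g(\gamma_{1,j})),F(L_g(\gamma_{2,j}))\}.
\end{equation}
\end{theorem}

Let $\Gamma=\pi_1(M)$ act on the universal cover $X$ by deck transformations.
We use the following textbook facts about a negatively curved metric $g$ on
$M$ (see \cite{BH,EO}).

\begin{itemize}
\item[(A)] Each $w\in\Gamma\setminus\{1\}$ preserves exactly one geodesic of
$X$, its {\em axis}, and translates it by a distance $\ell_g(w)>0$. The axis
projects to the unique shortest loop in the free homotopy class of $w$. The
stabilizer of an axis is cyclic, while $\Gamma$ is not abelian.
\item[(B)] The function $t\mapsto d(\sigma_1(t),\sigma_2(t))$ is convex for
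any two geodesics $\sigma_1,\sigma_2$ of $X$.
\item[(C)] The axis of $w$ has endpoints $w^\pm$ on the sphere at infinity
$\partial X$, and $w^n\to w^+$ uniformly outside any neighborhood of $w^-$ as
$n\to+\infty$. Two axes with a common endpoint coincide. The geodesics joining
two disjoint compact subsets of $\partial X$ all meet one ball.
\end{itemize}

By (A), two nontrivial elements commute if and only if one preserves the axis
of the other, and then they are powers of a single element. We call $w$
{\em primitive} if it is not a proper power. Its closed geodesic is then
primitive for every metric. Since $\ell_g(w)$ is a minimum of lengths of loops,
\begin{equation}\label{EqComp}
g'\leq C^2g\quad\text{implies}\quad\ell_{g'}\leq C\ell_g .
\end{equation}
In particular, $\ell_g(w)$ is continuous in $g$ for the $C^0$ topology.

\subsection{Proof of Theorem \ref{ThMain}}
We need one geometric lemma, whose proof is given in \S\ref{SSWind}.

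\begin{lemma}\label{LmWind}
Suppose that $a,b\in\Gamma$ do not commute. Then $a^nb$ is primitive for all
large $n$, and for each negatively curved metric $g$
$$\ell_g(a^nb)=n\,\ell_g(a)+O(1)\qquad\text{as }n\to+\infty.$$
\end{lemma}

For $k\geq1$, let $\cU_k$ be the set of $g\in\cN^r$ for which there are
primitive $u,v\in\Gamma$ and a number $T$ with
\begin{equation}\label{EqUk}
k<\ell_g(u)<\ell_g(v)<T,\qquad \ell_g(v)-\ell_g(u)<F(T).
\end{equation}
This set is open. Since $F$ is nonincreasing, every metric in
$\bigcap_k\cU_k$ satisfies the conclusion of Theorem \ref{ThMain}.

\begin{lemma}\label{LmCross}
Let $g_t$, $0\leq t\leq1$, be a $C^0$-continuous path in $\cN^r$, and write
$\ell_t=\ell_{g_t}$. If $\ell_t(a)/\ell_t(b)$ takes different values at $t=0$
and $t=1$ for some nontrivial $a,b\in\Gamma$, then the path meets every
$\cU_k$.
\end{lemma}

\begin{proof}
The elements $a$ and $b$ do not commute, since for powers of a single element
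the ratio would be constant. Reversing the path if necessary, choose positive
integers $p,q$ with
$$\frac{\ell_0(a)}{\ell_0(b)}<\frac qp<\frac{\ell_1(a)}{\ell_1(b)}.$$
Put $u=b^{qn}a$, $v=a^{pn}b$ and $f(t)=\ell_t(v)-\ell_t(u)$. By Lemma
\ref{LmWind},
$$f(i)=n\bigl(p\,\ell_i(a)-q\,\ell_i(b)\bigr)+O(1),\qquad i=0,1.$$
So for large $n$ the elements $u,v$ are primitive and $f(0)<0<f(1)$. For large
$n$ we also have $\ell_t(u)>k$ for all $t$, because
$\ell_t\geq\ell_0/C$ along the path by \eqref{EqComp}. Fix such an $n$ and
take $T>\max_t\ell_t(v)$. By the intermediate value theorem, $0<f(t)<F(T)$ for
some $t$. Then $g_t$ satisfies \eqref{EqUk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
By Baire's theorem it is enough to show that each $\cU_k$ is dense. Let
$g\in\cN^r$. Take two closed $g$-geodesics $\gamma_a,\gamma_b$, in classes
$a,b$, such that $\gamma_b$ has a point not on $\gamma_a$. (Any two primitive
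ones of different lengths will do, and Lemma \ref{LmWind} provides them.) Let
$\phi\geq0$ be a smooth function which vanishes on $\gamma_a$ and is positive
at that point. Put
$$g_t=(1+\eps t\phi)g,\qquad 0\leq t\leq1.$$
For small $\eps>0$ this path lies in any given neighborhood of $g$ in $\cN^r$.

In passing from $g_0$ to $g_1$ no loop becomes shorter, and $\gamma_a$ keeps
its length. Hence $\ell_1(a)=\ell_0(a)$. The loop $\gamma_b$ becomes strictly
longer, and every other loop in its class was already longer than $\ell_0(b)$.
Hence $\ell_1(b)>\ell_0(b)$. By Lemma \ref{LmCross}, the path meets $\cU_k$.
\end{proof}

\subsection{Proof of Lemma \ref{LmWind}}\label{SSWind}
Let $A$ be the axis of $a$ and let $\lambda=\ell_g(a)$. Parametrize $A$ so
that $aA(t)=A(t+\lambda)$, and put $o=A(0)$. Write $w=a^nb$ and
$\ell=\ell_g(w)$. The constants $R,C,N$ below do not depend on $n$.

We first locate the axis $W$ of $w$. Since $a$ and $b$ do not commute, the
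axes $A$ and $b^{-1}A$ are different. By (C), the points $a^+$ and $b^{-1}a^-$
have disjoint compact neighborhoods $U$ and $V$ in $\partial X$. As $bV$ is a
neighborhood of $a^-$, for large $n$ the element $w$ maps
$\partial X\setminus V$ into $U$. Thus $wU\subset U$ and $w^{-1}V\subset V$,
and iterating gives $w^+\in U$ and $w^-\in V$. By (C) again, we can
parametrize $W$ so that
$$d(W(0),o)\leq R,\qquad wW(t)=W(t+\ell).$$
It follows that
$$d(W(\ell),A(n\lambda))\leq d(wW(0),wo)+d(a^nbo,a^no)\leq R+d(bo,o).$$
Comparing the endpoints of the segments $W[0,\ell]$ and $A[0,n\lambda]$, we get
$$|\ell-n\lambda|\leq C:=2R+d(bo,o),$$
which is the required length estimate. Moreover
$d(W(n\lambda),A(n\lambda))\leq2C$, so (B) gives
\begin{equation}\label{EqFollow}
d(W(t),A(t))\leq2C\qquad\text{for }0\leq t\leq n\lambda.
\end{equation}

Now suppose that $w=c^m$ with $m\geq2$. Then $c$ translates $W$ by
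$\tau=\ell/m$, and $\tau\leq2n\lambda/3$ if $n$ is large. For each integer
$0\leq j\leq n/3$ we may apply \eqref{EqFollow} at $j\lambda$ and at
$j\lambda+\tau$. This gives
$$d(a^{-j}ca^j\,o,A(\tau))=d(cA(j\lambda),A(j\lambda+\tau))\leq4C.$$
At most $N=\#\{\gamma\in\Gamma: d(\gamma o,o)\leq8C\}$ elements of $\Gamma$
send $o$ into any one ball of radius $4C$. So if $n\geq3N$, two of the elements
$a^{-j}ca^j$ coincide. Then $c$ commutes with a nontrivial power of $a$, and
hence preserves $A$. So does $b=a^{-n}c^m$, a contradiction. \qed

\section{Small gaps for hyperbolic surfaces and for analytic metrics}
\label{ScOther}

Other deformations may be used in Lemma \ref{LmCross} in place of the bump
function.

\begin{theorem}\label{ThSurf}
Let $M$ be a closed orientable surface of genus at least two. The conclusion
of Theorem \ref{ThMain} holds on a dense $G_\delta$ subset of the
Teichm\"uller space of $M$.
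\end{theorem}

\begin{proof}
Length functions are continuous on Teichm\"uller space, so \eqref{EqUk}
defines an open subset of it. Let $a,b$ be two curves of a pants
decomposition. Their lengths are among the Fenchel--Nielsen coordinates
\cite[Chapters 3 and 6]{Bu}. Starting from any surface, vary the length of $b$
slightly and keep the other coordinates fixed. This deformation is realized by
a continuous path of hyperbolic metrics on $M$, and Lemma \ref{LmCross}
applies to it. So the open subset is dense for each $k$, and Baire's theorem
completes the proof.
\end{proof}

The projection to Teichm\"uller space from the tuples of matrices which
uniformize $M$ is continuous and open. Taking $F(t)=e^{-t^2}$, we see that
\eqref{EqSep} fails for a topologically generic such tuple, as in
\cite[Theorem 3.1]{DJ}.

\begin{theorem}\label{ThAn}
Let $g$ be a real analytic negatively curved metric on a closed analytic
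manifold $M$. There are an analytic function $\phi$ and $\eps>0$ such that
$g_t=e^{2t\phi}g$ satisfies the conclusion of Theorem \ref{ThMain} for all $t$
in a dense $G_\delta$ subset of $(-\eps,\eps)$.
\end{theorem}

\begin{proof}
Take $\gamma_a,\gamma_b$ as in the proof of Theorem \ref{ThMain}. The bump
function used there has different mean values on these two curves. Analytic
functions are uniformly dense in $C^0(M)$, by the analytic embedding theorem
\cite{Gr} and the Weierstrass theorem. So some analytic $\phi$ has the same
property.

In negative curvature closed geodesics are nondegenerate, so they depend
smoothly on $t$. By the first variation formula,
$\frac{d}{dt}\log\ell_t(w)$ is the mean value of $\phi$ on the closed
$g_t$-geodesic in the class $w$. Hence $\ell_t(a)/\ell_t(b)$ is strictly
monotone on some interval $(-\eps,\eps)$, on which we may assume that $g_t$ is
negatively curved. Applying Lemma \ref{LmCross} to each subinterval shows that
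the open set $\{t: g_t\in\cU_k\}$ is dense. Now apply Baire's theorem.
\end{proof}

As $t\to0$, the metrics $g_t$ converge to $g$ in every $C^r$ norm, and even
uniformly on a fixed complex neighborhood of $M$.

\section{Lower bounds for manifolds with algebraic generators}\label{ScAlg}

\subsection{Separation of eigenvalues}
As in \cite{DJ}, which follows \cite{GJS}, the lower bound comes from
Liouville's principle that a nonzero integer has modulus at least one. We
apply it to a single integer matrix, which removes the need for estimates on
sums and roots of algebraic numbers.

\begin{theorem}\label{ThAlg}
Let $\Gamma\backslash\hyp^n$ be a hyperbolic manifold which has finite volume
or is convex cocompact. If the matrices in $\Gamma\subset O^+(n,1)$ have
algebraic entries, then \eqref{EqSep} holds.
\end{theorem}

Since $\Gamma$ is finitely generated, its entries lie in a number field $K$.
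Regarding $K^{n+1}$ as a vector space over $\ratls$, we get a representation
$\rho:\Gamma\to GL_D(\ratls)$. The matrices $w$ and $\rho(w)$ satisfy the same
polynomial equations over $\ratls$. So $\rho$ takes unipotent matrices to
unipotent ones, and each eigenvalue of $w$ is an eigenvalue of $\rho(w)$. In
particular, if $w$ represents a closed geodesic of length $l$, then $e^l$ is
an eigenvalue of $\rho(w)$.

Let $N(w)$ be the least common denominator of the entries of $\rho(w)$, and put
$H(w)=N(w)\max(1,\|\rho(w)\|)$, using the operator norm. Then
$H(ww')\leq H(w)H(w')$. Below, $C$ denotes constants depending only on
$\Gamma$.

\begin{lemma}\label{LmHeight}
Every closed geodesic of length $l$ is represented by some $w\in\Gamma$ with
$H(w)\leq e^{C(l+1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThAlg}]
Given lengths $l_1<l_2$, choose $w_1,w_2$ by Lemma \ref{LmHeight} and put
$E=e^{C(l_2+1)}$. The integer matrix
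$$N(w_1)N(w_2)\bigl(\rho(w_2)\otimes I-I\otimes\rho(w_1)\bigr)$$
has size $D^2$ and norm at most $2E^2$. It has the positive eigenvalue
$$\mu=N(w_1)N(w_2)(e^{l_2}-e^{l_1})\leq E^2e^{l_2}(l_2-l_1).$$
Up to sign, the product of its nonzero eigenvalues is a coefficient of its
characteristic polynomial, so it is a nonzero integer. Hence
$\mu\,(2E^2)^{D^2-1}\geq1$, and $l_2-l_1>e^{-l_2}(2E^2)^{-D^2}$.
\end{proof}

\subsection{Proof of Lemma \ref{LmHeight}}
If the manifold is closed or convex cocompact, the \v Svarc--Milnor lemma
\cite[Proposition I.8.19]{BH} gives a representative of word length at most
$C(l+1)$, and we are done.

In the presence of cusps this bound on the word length, on which the argument
in \cite{DJ} relies, is not available. We proceed as follows. Remove from
$\hyp^n$ an invariant family of disjoint open horoballs, so that the remainder
$X_0$ has compact quotient. There are finitely many boundary horospheres
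modulo $\Gamma$, and on each of them a subgroup of $\Gamma$ isomorphic to
$\integers^{n-1}$ acts cocompactly by Euclidean translations
\cite[Chapter 12]{Ra}.

Fix $o\in X_0$. No axis lies in a horoball, so we can choose $w$ whose axis
contains a point $x\in X_0$ with $d(x,o)\leq C$. Divide the segment $[x,wx]$
at points $x=x_0,\dots,x_m=wx$ of $X_0$, with $m\leq2l+2$, so that each piece
either has length at most $1$ or is a chord of one of the horoballs. Choose
$u_i\in\Gamma$ with $d(u_io,x_i)\leq C$, $u_0=1$ and $u_m=w$. It suffices to
show that
$$H(u_{i-1}^{-1}u_i)\leq e^{C(s+1)},\qquad\text{where }s=d(x_{i-1},x_i).$$

For $s\leq1$ the element $u_{i-1}^{-1}u_i$ lies in a fixed finite set. The
ends of a chord are at distance $2\sinh(s/2)$ along the horosphere. So for a
chord we have $u_{i-1}^{-1}u_i=fzf'$, where $f,f'$ lie in a fixed finite set,
$z$ lies in one of finitely many translation groups $\integers^{n-1}$, and
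$|z|\leq Ce^{s/2}$. The generators of such a group commute and are unipotent.
Hence the entries of $\rho(z)$ are fixed polynomials, with rational
coefficients, in the coordinates of $z$. Thus
$H(z)\leq C(1+|z|)^C\leq e^{C(s+1)}$, as required. \qed

\section{Open problems}

(1) Theorem \ref{ThAn} gives no information about the measure of the set of
parameters with small gaps. Does \eqref{EqSep} hold for almost every $t$ when
$\phi$ is suitably chosen? The results of \cite{DK} concern finite regularity.

(2) The proof of Lemma \ref{LmHeight} uses the structure of the ends of the
manifold. Does Theorem \ref{ThAlg} extend to all finitely generated torsion
free discrete groups with algebraic entries?

\end{document}
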